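\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title[A cut-and-paste proof of uniqueness]{A cut-and-paste proof of the uniqueness of ground states for the fractional NLS with harmonic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof that the ground state of
$(-\Delta)^su+(\omega+|x|^2)u=|u|^{p-2}u$ in $\R^n$ is unique, for all $n\ge1$, $0<s<1$, $\omega>-\lambda_{1,s}$ and $2<p<2n/(n-2s)^+$.
Cutting and pasting along spheres shows that the ratio of the masses of two ground states on the ball $B_r$ is monotone in $r$. The scaling identity then forces the two to coincide. The proof uses no linearized operator, no extension problem, no continuation argument and no result for $s=1$.
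\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$, $0<s<1$ and $2<p<2_s^*:=2n/(n-2s)^+$. Let $\omega>-\lambda_{1,s}$, where $\lambda_{1,s}>0$ is the lowest eigenvalue of $(-\Delta)^s+|x|^2$. We consider real weak solutions of
\begin{equation}\label{eq}
(-\Delta)^su+(\omega+|x|^2)u=|u|^{p-2}u,\qquad u\in\Sigma:=H^s(\R^n)\cap L^2(\R^n;|x|^2dx).
\end{equation}
The bilinear form of $(-\Delta)^s$ is
\[
\E(f,g)=\frac\kappa2\iint\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{n+2s}}\,dx\,dy,
\]
where the value of the constant $\kappa>0$ plays no role. Put
\[
X(f)=\int|x|^2f^2,\qquad Q(f)=\E(f,f)+\omega\|f\|_2^2+X(f),\qquad J(f)=\tfrac12Q(f)-\tfrac1p\|f\|_p^p .
\]
A \emph{ground state} is a nonzero solution of \eqref{eq} whose action $J$ is least among all nonzero solutions. This includes the solutions at the mountain pass level and those that minimize the energy at fixed mass; see Remark~\ref{notions}.

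\begin{theorem}\label{main}
Let $n\ge1$, $0<s<1$, $\omega>-\lambda_{1,s}$ and $2<p<2_s^*$. Then \eqref{eq} has exactly one positive ground state $u$, and the only other ground state is $-u$.
\end{theorem}

\subsection*{Previous work}
For $s=1$, uniqueness of positive solutions is due to Hirose and Ohta \cite{HO1,HO2}. For $0<s<1$ and no potential, Frank and Lenzmann \cite{FL} and Frank, Lenzmann and Silvestre \cite{FLS} proved uniqueness of ground states. They use the Caffarelli--Silvestre extension to prove an oscillation theorem, deduce that the linearized operator is nondegenerate, and continue the solution in $s$ up to $s=1$.

For \eqref{eq}, Stanislavova and Stefanov \cite{SS} proved nondegeneracy of the minimizers at fixed mass when $p<2+4s/n$, and raised the question of uniqueness. Theorem~\ref{main} is the main theorem of Gou \cite{G}. His proof follows \cite{FL,FLS}. It takes nondegeneracy from the arguments of \cite{SS}, constructs a branch in $s$ with a priori bounds, and concludes with the uniqueness and nondegeneracy theorems for $s=1$ from \cite{HO1,HO2,KT}.

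Hajaiej and Song \cite{HS1,HS2} treat the question in a general framework based on nondegeneracy and on branches parametrized by the frequency. Gou and R\u adulescu \cite{GR} state uniqueness among all positive solutions, adding a further nondegeneracy argument to the continuation in \cite{G}. Recently Jiang, Zeng and Zhou \cite{JZZ} gave a variational uniqueness proof without continuation, based on the interpolation of \cite{DYY}. It covers all positive solutions and general nonlinearities, but it concerns $n=1$, no potential, and a restricted range of $s$ and $p$.

\subsection*{What is new}
We give a new proof of Theorem~\ref{main} in its whole range. After standard preliminaries, it has three steps.
\begin{enumerate}
\item \emph{An exchange inequality} (Lemma~\ref{exchange}). Suppose that one radially decreasing function has at least as much mass as another on every centered ball, and the same mass on $B_R$. Then exchanging their parts inside $B_R$ does not increase the sum of their Sobolev deficits.
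\item \emph{Ordering} (Proposition~\ref{order}). Two exchanges show that $\int_{B_r}u\big/\int_{B_r}v$ is monotone in $r$ for any two positive ground states $u,v$.
\item \emph{Scaling} (Section~\ref{end}). This monotonicity contradicts the scaling identity unless $u=v$.
\end{enumerate}
To our knowledge the first two statements are new. They replace the oscillation theorem, nondegeneracy, the continuation with its a priori bounds, and the ODE theory for $s=1$. The proof uses minimality throughout. We make no claim about nondegeneracy or about solutions that do not have least action.

Some of the underlying ideas are old. Cutting and pasting minimizers is classical for local one-dimensional problems. Comparison of masses on balls is Hardy--Littlewood--P\'olya majorization \cite{HLP}, used for the fractional Laplacian in \cite{FV}, for example. The series \eqref{series} below is the classical hypergeometric expansion of a radial Riesz kernel. Related expansions are used for uniqueness, in different ways, in \cite{CCH,JZZ}.

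\subsection*{Quoted results}
We use the following four standard facts, and only in Section~\ref{prelim}.
\begin{itemize}
\item[(A)] For $2\le q<2_s^*$, the space $H^s(\R^n)$ embeds continuously in $L^q$ and compactly in $L^q_{\rm loc}$ \cite{DPV}.
\item[(B)] For $0\le f\in H^s$, the symmetric decreasing rearrangement $f^*$ satisfies $\E(f^*,f^*)\le\E(f,f)$ \cite[Theorem 9.2]{AL}.
\item[(C)] The operator $((-\Delta)^s+1)^{-1}$ is convolution with a function $G>0$, and $G\in L^q$ for all $q\ge1$ with $1-1/q<2s/n$ \cite[Lemma C.1]{FLS}.
\item[(D)] If $f\in H^s\cap L^\infty$ and $(-\Delta)^sf\in L^\infty_{\rm loc}$, then $f\in C^\alpha_{\rm loc}$ for all $0<\alpha<\min\{1,2s\}$, in particular for $\alpha=s$ \cite[Theorem 1.1]{RS}.
\end{itemize}

\section{Standard preliminaries}\label{prelim}

Put $\sigma=1-2/p$. The condition $p<2_s^*$ says that $n\sigma<2s$.

Since $\omega>-\lambda_{1,s}$, the quantity $Q^{1/2}$ is an equivalent norm on $\Sigma$. By (A), the bound $\int_{|x|>r}f^2\le r^{-2}X(f)$ and interpolation, $\Sigma$ embeds compactly in $L^p$. Hence
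\[
S=\inf_{f\in\Sigma\setminus\{0\}}\frac{Q(f)}{\|f\|_p^2}
\]
is positive and attained. Define the \emph{deficit}
\[
\delta(f)=Q(f)-S\|f\|_p^2\ge0 .
\]
It satisfies $\delta(tf)=t^2\delta(f)$. A \emph{minimizer} is a nonzero $f\in\Sigma$ with $\delta(f)=0$.

A minimizer with $\|u\|_p^{p-2}=S$ solves \eqref{eq}. Every nonzero solution satisfies $Q(u)=\|u\|_p^p$, and so $J(u)=(\frac12-\frac1p)(Q(u)/\|u\|_p^2)^{p/(p-2)}$. Thus the ground states are exactly the minimizers with $\|u\|_p^{p-2}=S$. It remains to show that all minimizers are multiples of one positive function.

Let $\D$ be the set of positive, radial, radially nonincreasing functions in $\Sigma\cap L^1(\R^n)\cap C^s_{\rm loc}(\R^n)$. Such functions are bounded. We write $f(r)$ for the value of a radial function on $|x|=r$.

\begin{lemma}\label{basic}
If $u$ is a minimizer, then $u\in\D$ or $-u\in\D$.
\end{lemma}

\begin{proof}
If $u$ changed sign, then $\E(|u|,|u|)<\E(u,u)$, which is impossible. So we may assume that $u\ge0$ and that $u$ solves \eqref{eq}. Among sets $E$ of given measure, only the centered ball minimizes $\int_E|x|^2$. Hence $X(u^*)<X(u)$ unless $u=u^*$, and (B) gives $u=u^*$. If $u$ vanished outside a ball, a nonzero test function $\varphi\ge0$ supported there would give $\E(u,\varphi)<0$, contrary to \eqref{eq}. So $u>0$.

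Since $u$ is positive and nonincreasing, there are $C,\rho>0$ such that
\[
((-\Delta)^s+1)u=(u^{p-2}+1-\omega-|x|^2)u\le F:=Cu^{p-1}\one_{B_\rho}.
\]
Here $F\in L^1\cap L^{p/(p-1)}\subset H^{-s}$. Let $h=u-G*F\in H^s$. Then $0\le h_+\le u$, so $h_+\in\Sigma$. Testing with $h_+$ gives $\E(h,h_+)+\|h_+\|_2^2\le0$, and $\E(h,h_+)\ge0$. Therefore $u\le G*F$, and in particular $u\in L^1$.

Fix $\varepsilon>0$ with $\sigma+\varepsilon<\min\{1,2s/n\}$. If $u\in L^m$ with $m\ge p$, then H\"older's inequality gives $F\in L^q$ with $1/q=\sigma+1/m$. By (C) and Young's inequality, $u\in L^{\tilde m}$ with $1/\tilde m=(1/m-\varepsilon)_+$. Starting from $m=p$, we reach $u\in L^\infty$ in finitely many steps. Finally, (D) gives $u\in C^s_{\rm loc}$.
\end{proof}

\section{The exchange inequality}\label{sec:ex}

For $a,b\in L^1(\R^n)$ write
\[
m_a(r)=\int_{B_r}a,\qquad\qquad a\succeq b\quad\text{if}\quad m_a(r)\ge m_b(r)\ \text{ for all }r>0 .
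\]
If $\varphi\ge0$ is bounded, radial and nonincreasing, then its superlevel sets are centered balls or $\R^n$. For such $\varphi$ the layer cake formula gives
\begin{equation}\label{cake}
w\succeq0\quad\Longrightarrow\quad\int w\varphi\ge0 .
\end{equation}

Let $[a|b]_R$ be the function equal to $a$ in $B_R$ and to $b$ outside. In particular $[a|b]_0=b$ and $[a|b]_\infty=a$. For $0<R<\infty$ we have
\begin{equation}\label{glue}
a,b\in\D\ \text{ and }\ a(R)=b(R)\quad\Longrightarrow\quad[a|b]_R\in\D .
\end{equation}
Only membership in $H^s$ needs checking. Put $w=a-b$, so that $[a|b]_R=b+w\one_{B_R}$. For $x\in B_R$ we have $w(x)^2\le C(R-|x|)^{2s}$ and $\int_{B_R^c}|x-y|^{-n-2s}dy\le C(R-|x|)^{-2s}$. Hence
\[
\E(w\one_{B_R},w\one_{B_R})\le\E(w,w)+\kappa\int_{B_R}\int_{B_R^c}\frac{w(x)^2}{|x-y|^{n+2s}}\,dy\,dx<\infty .
\]

We also need the rotational average of the kernel. Let $\beta=n+2s$, and let $dA$ be the Haar probability measure on $O(n)$. For $|x|<|y|$,
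\begin{equation}\label{series}
k(x,y):=\int_{O(n)}|Ax-y|^{-\beta}\,dA=\sum_{j\ge0}\gamma_j\,|x|^{2j}\,|y|^{-\beta-2j},\qquad\text{with all }\gamma_j>0 .
\end{equation}
Indeed, $|Ax-y|^2=|y|^2(1-te^{i\vartheta})(1-te^{-i\vartheta})$, where $t=|x|/|y|$ and $\vartheta$ is the angle between $Ax$ and $y$. So $|y|^\beta|Ax-y|^{-\beta}$ is a power series in $t$, dominated by that of $(1-t)^{-\beta}$. The odd terms cancel under $A\mapsto-A$. This gives the expansion, with $\gamma_0=1$. Comparing coefficients in $\Delta_xk=\Delta_yk$ gives
\[
(2j+2)(2j+n)\,\gamma_{j+1}=(2j+n+2s)(2j+2+2s)\,\gamma_j ,
\]
so all $\gamma_j$ are positive.

\begin{lemma}[Exchange inequality]\label{exchange}
Let $a,b\in\D$ with $a\succeq b$, and suppose that $m_a(R)=m_b(R)$ for some $0<R<\infty$. Then $[a|b]_R$ and $[b|a]_R$ belong to $\D$, and
\[
\delta([a|b]_R)+\delta([b|a]_R)\le\delta(a)+\delta(b).
\]
If equality holds, then $a=b$ in $B_R$ or $a=b$ outside $B_R$.
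\end{lemma}

\begin{proof}
The $C^1$ function $m_a-m_b$ has a minimum at $R$. So $a(R)=b(R)$, and \eqref{glue} applies. Put $w_1=(a-b)\one_{B_R}$ and $w_2=(a-b)\one_{B_R^c}$. Then
\[
[a|b]_R=b+w_1,\qquad[b|a]_R=b+w_2,\qquad a=b+w_1+w_2 .
\]
The hypotheses give $w_1\succeq0$, $w_2\succeq0$ and $\int w_1=0$.

\emph{The quadratic part.} The functions $w_1,w_2\in\Sigma$ are radial, and $w_1w_2=0$. By \eqref{series},
\begin{align*}
Q(b+w_1)+Q(b+w_2)-Q(a)-Q(b)&=-2\E(w_1,w_2)=2\kappa\iint\frac{w_1(x)w_2(y)}{|x-y|^{\beta}}\,dx\,dy\\
&=2\kappa\sum_{j\ge0}\gamma_j\Big(\int w_1|x|^{2j}\Big)\Big(\int w_2|y|^{-\beta-2j}\Big).
\end{align*}
The double integral converges absolutely, by Cauchy--Schwarz in the definition of $\E(w_1,w_2)$. Since $\gamma_j>0$, this also justifies integrating term by term. By $\int w_1=0$ and \eqref{cake},
\begin{gather*}
\int w_1|x|^{2j}=-\int w_1\,(R^{2j}-|x|^{2j})_+\le0,\\
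\int w_2|y|^{-\beta-2j}=\int w_2\,\max\{R,|y|\}^{-\beta-2j}\ge0 .
\end{gather*}
Therefore
\begin{equation}\label{Qpart}
Q(b+w_1)+Q(b+w_2)\le Q(a)+Q(b).
\end{equation}

\emph{The $L^p$ part.} By convexity and \eqref{cake},
\[
e_i:=\int\big((b+w_i)^p-b^p\big)\ge p\int b^{p-1}w_i\ge0\qquad(i=1,2).
\]
By strict convexity, $e_i=0$ only if $w_i=0$. Let $P=\|b\|_p^p$, so that $\|a\|_p^p=P+e_1+e_2$. Since $t\mapsto t^{2/p}$ is strictly concave,
\[
(P+e_1)^{2/p}+(P+e_2)^{2/p}\ge(P+e_1+e_2)^{2/p}+P^{2/p},
\]
with equality only if $e_1e_2=0$. That is,
\begin{equation}\label{Ppart}
\|b+w_1\|_p^2+\|b+w_2\|_p^2\ge\|a\|_p^2+\|b\|_p^2,
\end{equation}
with equality only if $w_1=0$ or $w_2=0$. Subtracting $S$ times \eqref{Ppart} from \eqref{Qpart} proves the lemma.
\end{proof}

\section{Any two minimizers are ordered}

\begin{proposition}\label{order}
If $u,v\in\D$ are minimizers, then $\Lambda=m_u/m_v$ is monotone on $(0,\infty)$.
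\end{proposition}

\begin{proof}
The function $\Lambda$ extends to a positive continuous function on $[0,\infty]$, with $\Lambda(0)=u(0)/v(0)$ and $\Lambda(\infty)=\|u\|_1/\|v\|_1$. On $(0,\infty)$,
\begin{equation}\label{der}
\Lambda'(r)=\frac{|\partial B_r|}{m_v(r)}\big(u(r)-\Lambda(r)v(r)\big).
\end{equation}
Interchanging $u$ and $v$ if necessary, assume that $\Lambda(0)\ge\Lambda(\infty)$. We show that $\Lambda$ is nonincreasing.

Suppose it is not. Choose $0\le R\le T\le\infty$ maximizing $\Lambda(T)-\Lambda(R)$, and put $c=\Lambda(R)$ and $d=\Lambda(T)$. Then $R<T$, $c<d$, and
\begin{equation}\label{rise}
\Lambda\ge c\ \text{ on }[0,T],\qquad\Lambda\le d\ \text{ on }[R,\infty].
\end{equation}
By \eqref{der} and \eqref{rise}, $u(R)=cv(R)$ if $R>0$, and $u(T)=dv(T)$ if $T<\infty$. So by \eqref{glue} the functions
\[
f=[cv|u]_R,\qquad g=[dv|u]_T
\]
belong to $\D$. By the definitions of $c$ and $d$,
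\begin{equation}\label{masses}
m_f=\begin{cases}c\,m_v&\text{for }r\le R,\\ m_u&\text{for }r\ge R,\end{cases}
\qquad
m_g=\begin{cases}d\,m_v&\text{for }r\le T,\\ m_u&\text{for }r\ge T.\end{cases}
\end{equation}

\emph{Exchange at $R$.} By \eqref{rise} and \eqref{masses}, $u\succeq\frac cd\,g$, and these two functions have the same mass on $B_R$. Also $[\frac cd\,g|u]_R=f$. Since $\delta\ge0$ and $\delta(u)=0$, Lemma~\ref{exchange} gives
\begin{equation}\label{one}
\delta(f)\le(c/d)^2\,\delta(g).
\end{equation}
If $R=0$, then $f=u$ and \eqref{one} holds trivially.

\emph{Exchange at $T$.} By \eqref{rise} and \eqref{masses}, $dv\succeq f$, and these two functions have the same mass on $B_T$. Also $[dv|f]_T=g$. Since $\delta\ge0$ and $\delta(dv)=0$, Lemma~\ref{exchange} gives
\begin{equation}\label{two}
\delta(g)\le\delta(f).
\end{equation}
If $T=\infty$, then $g=dv$ and \eqref{two} holds trivially.

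Since $c<d$, inequalities \eqref{one} and \eqref{two} force $\delta(f)=\delta(g)=0$. So equality holds in each application of Lemma~\ref{exchange}.

If $R>0$, it follows that $u=\frac cd\,g$ in $B_R$ or outside $B_R$. The second case gives $u=cv$ on $B_T\setminus B_R$ and hence $\Lambda(T)=c$, which is false. So $u=cv$ in $B_R$, and $\Lambda(0)=c$. This last equality also holds if $R=0$.

If $T<\infty$, it follows that $dv=f$ in $B_T$ or outside $B_T$. The first case gives $u=dv$ on $B_T\setminus B_R$ and hence $\Lambda(R)=d$, which is false. So $u=dv$ outside $B_T$, and $\Lambda(\infty)=d$. This last equality also holds if $T=\infty$.

Thus $\Lambda(0)=c<d=\Lambda(\infty)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

Let $u,v\in\D$ be minimizers with $\|u\|_2=\|v\|_2=1$. By Section~\ref{prelim}, it suffices to show that $u=v$.

For $t>0$ let $u_t(x)=t^{n/2}u(tx)$. The function
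\[
t\mapsto t^{-2s}\delta(u_t)=\E(u,u)+t^{-2s}\omega+t^{-2s-2}X(u)-t^{n\sigma-2s}S\|u\|_p^2
\]
is nonnegative and vanishes at $t=1$. So its derivative vanishes there, which is the scaling identity
\[
2s\omega+(2s+2)X(u)=(2s-n\sigma)S\|u\|_p^2 .
\]
Subtracting the same identity for $v$ eliminates $\omega$:
\begin{equation}\label{scale}
(2s+2)\big(X(u)-X(v)\big)=(2s-n\sigma)\,S\,\big(\|u\|_p^2-\|v\|_p^2\big).
\end{equation}

By Proposition~\ref{order} we may assume that $\Lambda=m_u/m_v$ is nonincreasing. Then $u\le\Lambda v$ by \eqref{der}. We claim that $u^2\succeq v^2$. Fix $r>0$.
\begin{itemize}
\item If $\Lambda(r)\ge1$, then $(u-v)\one_{B_r}\succeq0$. So \eqref{cake} with $\varphi=u+v$ gives $\int_{B_r}(u^2-v^2)\ge0$.
\item If $\Lambda(r)<1$, then $u\le\Lambda v<v$ outside $B_r$. So $\int_{B_r}(u^2-v^2)=\int_{B_r^c}(v^2-u^2)\ge0$.
\end{itemize}
This proves the claim. It follows that
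\[
X(u)-X(v)=\int_0^\infty2r\int_{B_r^c}(u^2-v^2)\,dx\,dr\le0 .
\]
Since $2s-n\sigma>0$, identity \eqref{scale} gives $\|u\|_p\le\|v\|_p$. Using the convexity of $t\mapsto t^{p/2}$ and then \eqref{cake}, we obtain
\[
0\ge\int(u^p-v^p)\ge\frac p2\int v^{p-2}(u^2-v^2)\ge0 .
\]
So equality holds throughout, and strict convexity gives $u=v$. \qed

\section{Two remarks}

\begin{remark}[Other descriptions of ground states]\label{notions}
The least action is $J_0=(\frac12-\frac1p)S^{p/(p-2)}$, and $\max_{t>0}J(tv)=J_0$ for a minimizer $v$. Every path from $0$ to $\{J<0\}$ meets the set $\{\|f\|_p^{p-2}=S\}$, on which $J\ge J_0$. So $J_0$ is the mountain pass level, at which the ground states of \cite{G} are obtained.

Next, suppose that a nonzero solution $u$ of \eqref{eq} minimizes the energy among functions with the same $L^2$ norm, as in \cite{SS}. Then it also minimizes $J$ in that class. Choosing $t>0$ with $\|tv\|_2=\|u\|_2$ gives $J(u)\le J(tv)\le J_0$; compare \cite{DST}. So $u$ is a ground state, and Theorem~\ref{main} applies to it.

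Finally, for complex-valued $u$, replacing $u$ by $|u|$ strictly lowers the kinetic energy unless $u$ has constant phase. So complex ground states are unique up to a constant phase.
\end{remark}

\begin{remark}[No potential]
Sections~\ref{sec:ex}--\ref{end} apply unchanged if $\omega>0$, the term $X$ is deleted, and $\Sigma$ is replaced by $H^s$. In that case every minimizer belongs to $\D$ after a translation and a change of sign, by the symmetry, regularity and decay statements in \cite[Proposition 3.1]{FLS}. The same argument therefore reproves the uniqueness, up to translation and sign, of the least action solution of $(-\Delta)^su+\omega u=|u|^{p-2}u$ in every dimension. That result is due to \cite{FL,FLS}.
\end{remark}

\end{document}
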